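# Sobolev metrics on the space of Riemannian metrics: global geodesics and the sharp range of well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bruveris, Harms and Michor proved that the geodesic equation of the Sobolev metric $G^p$ on the space of Riemannian metrics of a closed $m$-manifold is locally well-posed for $p\ge1$. We develop a global theory for $m\ge2$ and every real $p>m/2$. The lifespan of a geodesic is bounded below in terms of its speed and the Nash constant of its initial metric alone. An explicit diffeomorphism-invariant conformal factor makes the equation globally well-posed. The resulting metric has minimizing geodesics, and its completion is exactly the space of nondegenerate $H^p$ metrics. The method also gives complete invariant metrics on spaces of immersions. Finally, the hypothesis $p\ge1$ is sharp: for every $0<p<1$ the geodesic equation is ill-posed on the torus.

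## 1. Introduction

Let $M$ be a closed connected manifold of dimension $m\ge2$, with a fixed smooth metric $\hat g$ and the usual Sobolev spaces $H^s$. For $\alpha>m/2$, let $\mathcal M^\alpha$ be the space of Riemannian metrics of class $H^\alpha$. Let $\mathcal M=\mathcal M^\infty$ be the space of smooth metrics. On functions and tensor fields put

$$\Delta_g=\nabla^*\nabla,\qquad A_g=1+\Delta_g,\qquad \|h\|_{p,g}=\|A_g^{p/2}h\|_{L^2(g)} .$$

The Sobolev metric of order $p$ is

$$G^p_g(h,h)=\|h\|_{p,g}^2=\int_M\operatorname{Tr}\big(g^{-1}h\,g^{-1}(1+\Delta_g)^ph\big)\operatorname{vol}_g .$$

We also use the uniform distance $d_\infty(g,g')=\inf\{\delta: e^{-\delta}g\le g'\le e^\delta g\}$.

### Previous results

The geodesics of $G^0$ are known explicitly [10, 11]. Integer orders were introduced in [2]. The main theorem of [1] is local well-posedness of the geodesic equation for all real $p\ge1$. It leaves open both long-time behaviour and the range $0<p<1$.

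Clarke [7] showed that the completion of $(\mathcal M,G^0)$ contains degenerate metrics. Clarke and Rubinstein [8] found a conformal factor with a strictly smaller completion. The problem of constructing a metric whose completion contains no degenerate metrics is raised in [1, §1.1.1].

Maier [14] recently proved that every strong metric on a separable Hilbert manifold is conformal to a complete one with minimizing geodesics. His construction does not respect symmetries, and he asks whether it can be made reparametrization invariant on spaces of immersions. Invariance is also what allows one to pass from Sobolev geodesics to smooth ones.

Complete invariant Sobolev metrics are known for immersed curves [3, 5, 6] and, for integer orders, for immersed surfaces [4]. Higher dimensions and non-integer orders are the subject of a conjecture in [4], which refines one of Mumford. I know of no earlier complete invariant Sobolev metric on the space of Riemannian metrics for $m\ge2$.

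### New results

Given $p>m/2$, fix $\beta\in(m/2,p)$ and an integer $q>p/(p-\beta)$. Then
$$n:=\frac{2\beta q}{q-1}\in(m,2p).$$
The *Nash constant* $N(g)$ is the least constant such that all smooth functions $f\neq0$ satisfy

$$\|f\|_2\le N(g)\,\mu_g(f)^{n/2}\,\|f\|_1,\qquad \mu_g(f)^2=1+\frac{\|df\|_2^2}{\|f\|_2^2},$$

with all norms taken with respect to $g$. It is finite by Nash's inequality, and it involves no derivatives of $g$. In Theorems A, B and D, $l$ is any element of $\{0,1,2,\dots,\infty\}$.

**Theorem A (lifespan).** *Let $p>m/2$. There is $c=c(m,n,p)>0$ such that every maximal $G^p$-geodesic $g:[0,T)\to\mathcal M^{p+l}$ of speed $v$ with $T<\infty$ satisfies*

$$N(g(t))\ge\frac{c}{v\,(T-t)}\qquad(0\le t<T).$$

*In particular $T\ge c/(vN(g(0)))$, and a geodesic continues as long as $d_\infty(g(t),\hat g)$ stays bounded. Every metric is the starting point of a geodesic that blows up at the rate $(T-t)^{-1}$.*

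Thus $G^p$ itself is never complete. Let $\phi_i$ be an $L^2(g)$-orthonormal eigenbasis of $A_g$ on functions, with eigenvalues $\lambda_i$. Define

$$\zeta_g(x)=\sum_i\lambda_i^{-\beta}\phi_i(x)^2,\qquad W(g)=\Big(\int_M\zeta_g^{\,q}\operatorname{vol}_g\Big)^{1/(q-1)} .$$

**Theorem B (global well-posedness).** *For every real $p>m/2$, $\tilde G=W G^p$ is a real analytic, $\operatorname{Diff}(M)$-invariant, strong Riemannian metric on $\mathcal M^p$, with the following properties.*

1. *$(\mathcal M^p,\tilde G)$ is metrically complete and is the metric completion of $(\mathcal M,\tilde G)$. So this completion consists of continuous positive definite metrics.*
2. *The geodesic flow is a globally defined smooth map $\mathbb R\times T\mathcal M^{p+l}\to T\mathcal M^{p+l}$. This includes the space of smooth metrics.*
3. *Any two points of $\mathcal M^p$ are joined by a minimizing geodesic in $\mathcal M^p$.*

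Proposition 7 shows that the threshold $m/2$ is optimal for conformal factors of this kind.

**Theorem C (ill-posedness).** *Let $0<p<1$ and $M=\mathbb T^m$. There are a smooth $G^p$-geodesic $\bar g$, a number $\delta>0$, times $t_j\to0$, and tensors $h_j\to\dot{\bar g}(0)$ in $C^\infty$ such that the following holds for large $j$. If the geodesic equation with data $(\bar g(0),h_j)$ has a unique smooth solution $g$ on an interval containing $[0,t_j]$, then*

$$\sup_{0\le t\le t_j}\big(\|g-\bar g\|_{H^{3m}}+\|\dot g-\dot{\bar g}\|_{H^{3m}}\big)\ge\delta .$$

So existence, uniqueness and continuous dependence cannot all hold, even in $C^\infty$. Together with [1, 10, 11], this determines the range of validity of the main theorem of [1]:

> For $p\ge0$ and $m\ge2$, the geodesic equation of $G^p$ is locally well-posed on all closed $m$-manifolds if and only if $p=0$ or $p\ge1$.

Finally, let $\mathcal I^s$ be the space of $H^s$ immersions $f:M\to\mathbb R^d$, with induced metric $g_f$ and mean curvature vector $H_f$.

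**Theorem D (immersions).** *Let $p>m/2$ be real and put $w(f)=W(g_f)$. If $p$ is an integer, one may instead take $w(f)=(1+\int|H_f|^{2p}\operatorname{vol}_{g_f})^{m/(2p-m)}$. Then the reparametrization-invariant metric*

$$\tilde G_f(h,h)=w(f)\big(\|h\|^2_{L^2(g_f)}+\|dh\|_{p,g_f}^2\big)$$

*is metrically complete on $\mathcal I^{p+1}$ and geodesically complete on $\mathcal I^{p+1+l}$. Any two points in the same component of $\mathcal I^{p+1}$ are joined by a minimizing geodesic.*

These are the properties (a)–(c) conjectured in [4], for Euclidean targets and all orders above $m/2+1$. The conjecture asks for mean-curvature weights, whereas our weight is spectral for non-integer orders. We do not treat curved targets or shape spaces.

Theorems A, B and D rest on Proposition 5. In [1, Lemma 5.3], the norms $\|\cdot\|_{H^p}$ and $\|\cdot\|_{p,g}$ are compared with a locally bounded constant. We prove that on $d_\infty$-bounded sets

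$$\|h\|_{H^p}\le C\,(1+\|g\|_{H^p})\,\|h\|_{p,g}.$$

This linear growth is optimal (take $h=g$), and it is what Gronwall's inequality needs. Deducing completeness from norm comparisons on metric balls follows the strategy of [4, 5, 6].

## 2. Preliminaries

We use the following known facts.

**(F1)** [1, Theorem 5.4] If $\alpha>m/2$ and $s,s-2r\in[-\alpha,\alpha]$, then on every tensor bundle $g\mapsto A_g^r$ is real analytic from $\mathcal M^\alpha$ to $L(H^s,H^{s-2r})$. In particular, for $p>m/2$ the metric $G^p$ is real analytic on $\mathcal M^p$. It is also *strong*, meaning that it induces the $H^p$ topology on tangent spaces.

**(F2)** [1, Theorem 2.4] Multiplication $H^{s_1}\times H^{s_2}\to H^s$ is bounded if $s_1+s_2\ge0$, $s\le\min(s_1,s_2)$ and $s_1+s_2-s>m/2$. We also use Moser's estimates for $s>m/2$: composition with a smooth function preserves bounded subsets of $H^s$, and $\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|v\|_\infty\|u\|_{H^s}$.

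**(F3)** (See [13].) A smooth strong metric has a smooth local geodesic flow, its distance induces the manifold topology, and energy-minimizing paths are geodesics. A geodesic on a bounded interval extends past an endpoint at which it converges, since its velocity and acceleration are then bounded. In particular, metric completeness implies geodesic completeness.

The next lemma is the argument of Ebin and Marsden [9]; compare [1, Lemma 6.6].

**Lemma 1.** *Let $\Phi$ be the geodesic flow of a smooth, strong, $\operatorname{Diff}(M)$-invariant metric on $\mathcal M^p$. Then $\Phi$ restricts to a smooth flow on $T\mathcal M^{p+l}$, with the same existence intervals. The same holds for $\mathcal I^{p+1}$.*

*Proof.* Let $\varphi_\tau$ be the flow of a smooth vector field $X$ on $M$. For $y\in H^{p+1}$, differentiating $\varphi_\tau^*\Phi_t(y)=\Phi_t(\varphi_\tau^*y)$ gives $\mathcal L_X\Phi_t(y)=D\Phi_t(y)\mathcal L_Xy$. Using several flows, we see that every iterated Lie derivative of $\Phi_t(y)$ of order at most $l<\infty$ is a smooth $H^p$-valued function of $t$ and $y\in H^{p+l}$. Finitely many such derivatives define the $H^{p+l}$ norm. This proves the claim for all finite $l$, and hence for $l=\infty$. ∎

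In Sections 3–6 we assume $p>m/2$, except in Proposition 7. Note that then $p>1$.

## 3. The Nash constant and the weight

**Lemma 2.** *There are constants $C_0,C_1,C_2$, depending only on $m,p,\beta,q$, such that for $g,g'\in\mathcal M^p$ and tensor fields $h\in H^p$:*

*(a) $|\log N(g)-\log N(g')|\le C_0\,d_\infty(g,g')$;*

*(b) $\|h\|_{L^\infty(g)}\le C_1N(g)\|h\|_{p,g}$;*

*(c) $N(g)^2\le C_2W(g)$.*

*Moreover, $W$ is positive, real analytic and $\operatorname{Diff}(M)$-invariant on $\mathcal M^\beta$. The constants $C_0,C_1$ depend only on $m,n,p$.*

*Proof.* Each of $\|f\|_1$, $\|f\|_2$ and $\mu_g(f)$ changes by a factor at most $e^{C(m)d_\infty(g,g')}$ when $g$ is replaced by $g'$. This gives (a).

Write $\operatorname{vol}_g=\varrho_g\operatorname{vol}_{\hat g}$, and let $\delta_x\in H^{-\beta}$ be the Dirac mass relative to $\operatorname{vol}_{\hat g}$. The function $\zeta_g$ is the diagonal of the kernel of $A_g^{-\beta}$, that is,
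$$\zeta_g(x)=\varrho_g(x)^{-1}(A_g^{-\beta}\delta_x)(x).$$
Since $\beta>m/2$, the map $T\mapsto(x\mapsto(T\delta_x)(x))$ is bounded and linear from $L(H^{-\beta},H^\beta)$ to $C(M)$. By (F1), $g\mapsto\int\zeta_g^q\operatorname{vol}_g$ is real analytic on $\mathcal M^\beta$. It is clearly positive and invariant, so the assertions on $W$ follow. By continuity, it suffices to prove (b) and (c) for smooth $g$ and $h$.

For (b) we use Nash's argument [16]. Write $A=A_g$ and $N=N(g)$. Let $f$ be a function with $\|f\|_1=1$ and put $y(t)=\|e^{-tA}f\|_2^2$. Since $\|e^{-tA}f\|_1\le1$, we have $y'\le-2N^{-4/n}y^{1+2/n}$. Hence $y\le N^2(n/4t)^{n/2}$. Duality and $A\ge1$ give

$$\|e^{-tA}\|_{L^2\to L^\infty}\le N\,(n/2t)^{n/4}e^{-t/2}.$$

The same bound holds on tensors, because $|e^{-tA}h|\le e^{-tA}|h|$ by [12]. Now insert it in $A^{-p/2}=\Gamma(p/2)^{-1}\int_0^\infty t^{p/2-1}e^{-tA}dt$. The integral converges because $n<2p$.

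For (c), let $\mu=\mu_g(f)$, and let $u$ be the spectral projection of $f$ onto $\{A\le2\mu^2\}$. Then $\|f-u\|_2^2\le\frac12\|f\|_2^2$. By Cauchy–Schwarz,
$$|u|\le\zeta_g^{1/2}\|A^{\beta/2}u\|_2\le\zeta_g^{1/2}(2\mu^2)^{\beta/2}\|f\|_2 .$$
Hölder's inequality now gives

$$\tfrac12\|f\|_2^2\le\langle u,f\rangle\le\|u\|_{2q}\,\|f\|_1^{1-1/q}\|f\|_2^{1/q}\le C\,W^{\frac{q-1}{2q}}\mu^\beta\,\|f\|_1^{1-1/q}\|f\|_2^{1+1/q}.$$

Therefore $\|f\|_2\le CW^{1/2}\mu^{n/2}\|f\|_1$. ∎

## 4. The linear estimate

The idea is to cover $M$ by balls on which $g$ has bounded $H^p$ norm after rescaling. A ball of radius $\rho$ contributes an error $\rho^{m-2p}\|h\|^2_{p,g}$. We choose the balls so that the sum of the numbers $\rho^{m-2p}$ is $O(1+\|g\|_{H^p}^2)$.

Write $B_a=B(0,a)\subset\mathbb R^m$. The space $H^s(B_a)$ carries the restriction norm.

### 4.1. Estimates at unit scale

**Lemma 3.** *Let $\gamma$ be a smooth metric on $B_{10}$ with $\gamma\ge K^{-1}I$ and $\|\gamma\|_{H^p(B_{10})}\le K$. Let $L=\kappa+\Delta_\gamma$ with $0\le\kappa\le1$. Let $0<a<b\le4$, $1\le s\le p$ and $\lambda\ge1$. Then smooth tensor fields $u$ of a fixed type satisfy*

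$$\|u\|_{H^1(B_a)}\lesssim\|\nabla^\gamma u\|_{L^2(B_b)}+\|u\|_{L^2(B_b)},\qquad\|Lu\|_{H^{-1}(B_b)}\lesssim\|u\|_{H^1(B_b)},\tag{1}$$

$$\|u\|_{H^1(B_a)}\lesssim\lambda\|u\|_{L^2(B_b)}+\lambda^{-1}\|Lu\|_{L^2(B_b)},\tag{2}$$

$$\|u\|_{H^s(B_a)}\lesssim\|Lu\|_{H^{s-2}(B_b)}+\|u\|_{L^2(B_b)}.\tag{3}$$

*The constants are independent of $\kappa$ and $\lambda$, and depend on $\gamma$ only through $K$.*

*Proof.* Using a cutoff, modify $\gamma$ outside $B_5$ so that it is Euclidean outside $B_6$. By (F2), its Christoffel symbols are bounded in $H^{p-1}$, and

$$L=-\gamma^{ij}\partial_i\partial_j+b^i\partial_i+b^0+\kappa,$$

where $\gamma^{-1}-I$, $b^i$ and $b^0$ are bounded in $H^p$, $H^{p-1}$ and $H^{p-2}$ respectively. Fix $0<\delta<\min(1,p-m/2)$, so that also $\delta<p-1$. By (F2), the three products

$$H^{p-\delta}\cdot H^{s-2},\qquad H^{p-1}\cdot H^{s-1-\delta},\qquad H^{p-2}\cdot H^{s-\delta}$$

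are bounded into $H^{s-2}$. Hence $L:H^s\to H^{s-2}$ is bounded, which gives the second estimate in (1). Also, the lower-order part of $L$ and the commutator $[L,\chi]$ with a cutoff $\chi$ are bounded from $H^{s-\delta}$ to $H^{s-2}$.

Take $\chi\in C_c^\infty(B_b)$ equal to $1$ on $B_a$, and put $v=\chi u$. Since $H^{p-1}\cdot H^{1-\delta}\subset L^2$, we have $\|v\|_{H^1}\lesssim\|\nabla^\gamma v\|_2+\|v\|_{H^{1-\delta}}$. Interpolation gives $\|v\|_{H^1}\lesssim\|\nabla^\gamma v\|_2+\|v\|_2$, and so the first estimate in (1).

Integration by parts in $L^2(\gamma)$ gives $\|\nabla^\gamma v\|^2=\langle\chi\Delta_\gamma u,v\rangle+\||d\chi|u\|^2$. Hence

$$\|v\|_{H^1}^2\lesssim|\langle\chi Lu,v\rangle_{L^2(\gamma)}|+\|u\|^2_{L^2(B_b)}.$$

This proves (2), and (3) for $s=1$.

For general $s$, mollify $\gamma^{ij}$ at scale $\varepsilon$ and put $L_\varepsilon=-\gamma_\varepsilon^{ij}\partial_i\partial_j$. Then

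$$\|v\|_{H^s}\le C\|L_\varepsilon v\|_{H^{s-2}}+C_\varepsilon\|v\|_{H^{s-1}},$$

with $C$ independent of $\varepsilon$. To see this, put $J=(1-\sum\partial_i^2)^{(s-1)/2}$, integrate by parts in $\langle L_\varepsilon Jv,Jv\rangle$, and use uniform ellipticity and the fact that $[L_\varepsilon,J]$ has order $s$.

We have $\|\gamma^{ij}-\gamma^{ij}_\varepsilon\|_{H^{p-\delta}}\lesssim\varepsilon^\delta$. So for a fixed small $\varepsilon$ the difference of the principal parts can be absorbed, giving $\|v\|_{H^s}\lesssim\|Lv\|_{H^{s-2}}+\|v\|_{H^{s-\delta}}$. Consequently

$$\|u\|_{H^s(B_a)}\lesssim\|Lu\|_{H^{s-2}(B_b)}+\|u\|_{H^{\max(1,s-\delta)}(B_b)} .$$

Finitely many iterations on nested balls reduce (3) to the case $s=1$. ∎

### 4.2. A covering adapted to the metric

Write $p=\ell+\theta$ with $\ell\in\mathbb N$ and $0\le\theta<1$. For a ball $B$ put

$$[u]_B^2=\int_B|\partial^\ell u|^2\quad(\theta=0),\qquad[u]_B^2=\iint_{B\times B}\frac{|\partial^\ell u(x)-\partial^\ell u(y)|^2}{|x-y|^{m+2\theta}}\,dx\,dy\quad(\theta>0).$$

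On a fixed ball, $\|u\|_{L^2(B)}+[u]_B$ is equivalent to the $H^p(B)$ norm. The quantity $[u]_B^2$ is superadditive over disjoint balls, and

$$[u(x+\rho\,\cdot)]^2_{B_a}=\rho^{2p-m}[u]^2_{B(x,a\rho)}.$$

The radius function in the next proof is analogous to Shen's critical radius for Schrödinger operators [17].

**Lemma 4.** *Let $g$ be smooth on $\bar B_2$. There are finitely many $x_j\in\bar B_1$ and $0<\rho_j\le\frac1{10}$ such that:*

*(a) the balls $B(x_j,\rho_j/2)$ cover $\bar B_1$, and the balls $B(x_j,4\rho_j)$ have overlap at most $C(m)$;*

*(b) $\rho_j^{2p-m}[g]^2_{B(x_j,10\rho_j)}\le1$;*

*(c) $\sum_j\rho_j^{m-2p}\le C(m,p)\,(1+[g]^2_{B_2})$.*

*Proof.* For $x\in\bar B_1$, let $r(x)$ be the largest $r\in(0,1]$ with $r^{2p-m}[g]^2_{B(x,r)}\le1$. Inclusion of balls gives $r(y)\ge r(x)-|x-y|$. So $r$ is $1$-Lipschitz and has a positive minimum. Either $r(x)=1$ or equality holds in the defining inequality. In both cases

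$$r(x)^{m-2p}\le r(x)^m+[g]^2_{B(x,r(x))}.\tag{4}$$

Choose $y_1$ minimizing $r$. Inductively, with $r_i=r(y_i)$, choose $y_{i+1}$ minimizing $r$ on the compact set
$$\{x\in\bar B_1:\ |x-y_{i'}|\ge r(x)+r_{i'}\text{ for all }i'\le i\}.$$
The balls $B(y_i,r_i)\subset B_2$ are disjoint, so this set becomes empty after finitely many steps.

Given $x$, let $i$ be the first index with $|x-y_i|<r(x)+r_i$. Then $r_i\le r(x)$ by minimality, and therefore $r(x)\ge\max(r_i,|x-y_i|/2)$. Using $2p>m$ and (4), we obtain

$$\int_{B_1}r^{-2p}dx\le\sum_i\int_{\mathbb R^m}\max\big(r_i,\tfrac12|x-y_i|\big)^{-2p}dx\lesssim\sum_ir_i^{m-2p}\lesssim1+[g]_{B_2}^2.\tag{5}$$

By Vitali's lemma, there are points $x_j$ such that, with $\rho_j=r(x_j)/10$, the balls $B(x_j,\rho_j/10)$ are disjoint and the balls $B(x_j,\rho_j/2)$ cover $\bar B_1$. Property (b) follows from the definition of $r$.

If $B(x_i,4\rho_i)$ meets $B(x_j,4\rho_j)$, then $|\rho_i-\rho_j|\le\frac25(\rho_i+\rho_j)$. So the radii are comparable, and a volume count gives (a).

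The disjoint sets $B(x_j,\rho_j/10)\cap B_1$ have measure $\gtrsim\rho_j^m$, and $r\le11\rho_j$ on them. Hence (5) gives (c). ∎

### 4.3. The global estimate

**Proposition 5.** *Fix a bundle of covariant tensors and $\Lambda>0$. There is $C$ such that all $g\in\mathcal M^p$ with $d_\infty(g,\hat g)\le\Lambda$ and all $h\in H^p$ satisfy*

$$\|h\|_{H^p}\le C\,(1+\|g\|_{H^p})\,\|h\|_{p,g}.$$

*Proof.* By (F1) and density, we may assume that $g$ and $h$ are smooth. All constants may depend on $\Lambda$. By Lemma 2(a), $N(g)\lesssim1$.

Take finitely many charts, defined near $\bar B_2$, whose unit balls cover $M$. It suffices to bound $\|h\|_{H^p(B_1)}$ in one of them. Apply Lemma 4, and define $R_jh(z)=h(x_j+\rho_jz)$ componentwise.

*Step 1: patching.* We claim that

$$\|h\|^2_{H^p(B_1)}\lesssim\sum_j\rho_j^{m-2p}\|R_jh\|^2_{H^p(B_1)}.\tag{6}$$

For the $L^2$ norm, and for the seminorm when $\theta=0$, this follows from scaling. When $\theta>0$, scaling also handles the pairs $(x,y)$ that lie in a common ball $B(x_j,\rho_j)$.

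The remaining pairs form a symmetric set, so on it we may replace the numerator in $[h]^2_{B_1}$ by $4|\partial^\ell h(x)|^2$. If such a pair has $x\in B(x_j,\rho_j/2)$, then $|x-y|\ge\rho_j/2$. These pairs therefore contribute at most a constant times

$$\sum_j\rho_j^{-2\theta}\int_{B(x_j,\rho_j/2)}|\partial^\ell h|^2\le\sum_j\rho_j^{m-2p}\|\partial^\ell R_jh\|^2_{L^2(B_1)} .$$

This proves (6).

*Step 2: an energy density.* Write $p=2k+\sigma$ with an integer $k\ge1$ and $-1<\sigma\le1$. For $\nu\ge0$, let $h^\nu$ be the spectral projection of $h$ onto $\{4^\nu\le A_g<4^{\nu+1}\}$. Put

$$F=\sum_{\nu\ge0}\sum_{i=0}^{k+1}4^{\nu(p-2i)}|A_g^ih^\nu|_g^2 .$$

If $\sigma=1$, add $|\nabla A_g^kh|_g^2$ to $F$. By the spectral theorem, $\int_MF\operatorname{vol}_g\lesssim\|h\|^2_{p,g}$. We shall prove

$$\|R_jh\|^2_{H^p(B_1)}\lesssim E_j^2:=\|h\|_{p,g}^2+\rho_j^{2p-m}\int_{B(x_j,4\rho_j)}F\,dx.\tag{7}$$

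Given this, (6) and Lemma 4(a),(c) finish the proof:

$$\|h\|^2_{H^p(B_1)}\lesssim\Big(1+\sum_j\rho_j^{m-2p}\Big)\|h\|_{p,g}^2\lesssim(1+\|g\|^2_{H^p})\|h\|_{p,g}^2 .$$

*Step 3: rescaling.* Fix $j$ and drop it from the notation. By Lemma 4(b), the metric $\gamma=Rg$ satisfies the hypotheses of Lemma 3 with a uniform $K$. With $L=\rho^2+\Delta_\gamma$ we have $LR=R\,\rho^2A_g$.

Decompose $Rh=\sum_\lambda u_\lambda$ as follows. For $\lambda=2^\nu\rho>1$ put $u_\lambda=Rh^\nu$. For $\lambda=1$ put $u_1=Rh^*$, where $h^*=\sum_{2^\nu\rho\le1}h^\nu$. The series converges in $C^\infty$. Define

$$e_\lambda=\max_{0\le i\le k+1}\lambda^{p-2i}\|L^iu_\lambda\|_{L^2(B_4)} .$$

For $\lambda>1$, a change of variables gives
$$\lambda^{2p-4i}\|L^iu_\lambda\|^2_{L^2(B_4)}=\rho^{2p-m}\,4^{\nu(p-2i)}\int_{B(x,4\rho)}|A_g^ih^\nu|^2dx .$$
For $\lambda=1$, Lemma 2(b) gives
$$\|L^iu_1\|_{L^2(B_4)}\lesssim\|(\rho^2A_g)^ih^*\|_{L^\infty}\lesssim\|(\rho^2A_g)^ih^*\|_{p,g}\le4^i\|h\|_{p,g}.$$
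Hence $\sum_\lambda e_\lambda^2\lesssim E^2$. Summing a geometric series, we get

$$\|L^iRh\|_{L^2(B_4)}\lesssim E\qquad\text{whenever }0\le 2i<p.\tag{8}$$

Apply (3) on nested balls with $s=p,\,p-2,\dots,\sigma+2$. Using (8) for $i<k$, we obtain

$$\|Rh\|_{H^p(B_1)}\lesssim\|L^kRh\|_{H^\sigma(B_2)}+E .$$

*Step 4: the top-order term.* It remains to show that $\|L^kRh\|_{H^\sigma(B_2)}\lesssim E$.

If $\sigma=1$, the extra term in $F$ gives $\|\nabla^\gamma L^kRh\|_{L^2(B_4)}\lesssim E$. The claim then follows from (1) and from (8) with $i=k$.

Let $|\sigma|<1$. By (2), $\|L^iu_\lambda\|_{H^1(B_3)}\lesssim\lambda^{2i+1-p}e_\lambda$ for $i=k-1$ and $i=k$. Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $v_\lambda=\chi L^ku_\lambda$. Using also the second estimate in (1), we get

$$\|v_\lambda\|_{H^1}\lesssim\lambda^{1-\sigma}e_\lambda,\qquad\|v_\lambda\|_{H^{-1}}\lesssim\lambda^{-1-\sigma}e_\lambda .$$

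Let $P_\mu$, for $\mu=1,2,4,\dots$, be the Littlewood–Paley projections on $\mathbb R^m$. Then

$$\mu^\sigma\|P_\mu v_\lambda\|_2\lesssim\min\big\{(\lambda/\mu)^{1-\sigma},(\mu/\lambda)^{1+\sigma}\big\}\,e_\lambda .$$

Both exponents are positive, so Schur's test gives $\|\sum_\lambda v_\lambda\|^2_{H^\sigma}\lesssim\sum_\lambda e_\lambda^2\lesssim E^2$. This proves (7). ∎

## 5. Lifespan and completeness

**Lemma 6.** *Let $g:[0,T)\to\mathcal M^p$ be locally absolutely continuous, with $g(0)=g_0$ and $\int_0^TN(g)\|\dot g\|_{p,g}\,dt\le R$. There is $C=C(g_0,R)$ such that, for all $t$ and $h$,*

$$d_\infty(g(t),\hat g)\le C,\qquad N(g(t))\ge C^{-1},\qquad\|h\|_{H^p}\le C\|h\|_{p,g(t)} .$$

*Moreover, $g(t)$ converges in $\mathcal M^p$ as $t\to T$.*

*Proof.* For a tangent vector $X\ne0$ we have $|\partial_t\log g(X,X)|\le\|\dot g\|_{L^\infty(g)}$. By Lemma 2(b),

$$d_\infty(g(t_1),g(t_2))\le C_1\int_{t_1}^{t_2}N(g)\|\dot g\|_{p,g}\,dt.\tag{9}$$

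With Lemma 2(a), this gives the first two bounds. They imply $\int_0^T\|\dot g\|_{p,g}\,dt\le C$. Proposition 5 gives

$$\|\dot g\|_{H^p}\le C(1+\|g\|_{H^p})\|\dot g\|_{p,g}.$$

By Gronwall's inequality, $\|g(t)\|_{H^p}\le C$. Proposition 5 now gives the third bound. The path therefore has finite $H^p$ length and converges in $H^p$. Its limit is positive definite by the first bound. ∎

### Proof of Theorem A

By Lemma 1 we may take $l=0$. By (9) and Lemma 2(a), the function $t\mapsto N(g(t))$ is locally Lipschitz, with $|\partial_t\log N|\le C_0C_1vN$ almost everywhere. Hence $1/N(g(t))$ is Lipschitz with constant $C_0C_1v$, and it has a limit as $t\to T$.

If this limit were positive, Lemma 6 and (F3) would extend the geodesic past $T$. So the limit is zero, and
$$1/N(g(t))\le C_0C_1v\,(T-t).$$
The continuation criterion follows from Lemma 2(a).

For the last assertion, let $V(g)$ be the total volume. Since $A_gg=g$, we have $G^p_g(g,h)=2\,dV(h)$. Thus the gradient of $\sqrt V$ is $g/(4\sqrt V)$, which has constant length $\sqrt m/4$. Integral curves of a gradient of constant length are geodesics. After an affine change of time, these are the curves
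$$g(t)=(1-t)^{4/m}g_0 .$$
The definition of $N$ gives $N(\tau g_0)\le\tau^{-m/4}N(g_0)$ for $0<\tau\le1$. So $N(g(t))\le N(g_0)/(1-t)$, which matches the lower bound up to a constant. ∎

### Proof of Theorem B

By (F1) and Lemma 2, $\tilde G$ is real analytic, invariant and strong. By Lemma 2(c), $\int N(g)\|\dot g\|_{p,g}\,dt$ is at most $\sqrt{C_2}$ times the $\tilde G$-length of the path. Lemma 6 therefore shows that on every $\tilde G$-ball

$$d_\infty(g,\hat g)\le C,\qquad\|h\|_{H^p}^2\le C\,\tilde G_g(h,h).\tag{10}$$

*Completeness.* A Cauchy sequence lies in a ball, and almost minimizing paths between its terms lie in a larger ball. By (10), the sequence is Cauchy in $H^p$ and its limit is positive definite. By (F3), it converges for the $\tilde G$-distance.

A $C^1$ path in $\mathcal M^p$ with smooth endpoints can be approximated, with convergence of lengths, by polygonal paths with smooth vertices. So $\mathcal M\subset\mathcal M^p$ is a dense isometric inclusion. This proves part 1. Part 2 follows from (F3) and Lemma 1.

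*Minimizing geodesics.* Let $g_i$ be a minimizing sequence for the energy $\int_0^1\tilde G_g(\dot g,\dot g)\,dt$ among $H^1$ paths with the given endpoints. Such paths exist because $\mathcal M^p$ is convex. By (10), the $g_i$ are bounded in $H^1([0,1],H^p)$ and uniformly positive definite.

Fix $\alpha$ with $\max(\beta,p/2)\le\alpha<p$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges to a path $g$ in $\mathcal M^p$, weakly in $H^1([0,1],H^p)$ and strongly in $C([0,1],\mathcal M^\alpha)$.

By (F1), $A_{g_i}^{p/2}\to A_g^{p/2}$ in $L(H^\alpha,H^{\alpha-p})$, uniformly in $t$. Hence

$$A_{g_i}^{p/2}\dot g_i\rightharpoonup A_g^{p/2}\dot g\quad\text{in }L^2([0,1],H^{\alpha-p}).$$

The energy bound shows that this sequence is bounded in $L^2([0,1]\times M)$, so it also converges weakly there. The coefficients $W(g_i)$, $g_i^{-1}$ and $\operatorname{vol}_{g_i}$ converge uniformly. Weak lower semicontinuity of the $L^2$ norm shows that $g$ minimizes the energy. It is therefore a minimizing geodesic. ∎

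### Optimality of the threshold

The weight $W$ is bounded on $d_\infty$-bounded sets. Indeed, $\zeta_g(x)^{1/2}$ is the norm of evaluation at $x$ with respect to $\|\cdot\|_{\beta,g}$, and the proof of Lemma 2(a),(b) applies with $(n,p)$ replaced by $(m,\beta)$. No weight with this property works for $p\le m/2$.

**Proposition 7.** *Let $0\le p\le m/2$. Let $w>0$ be continuous on $\mathcal M$ and bounded on $d_\infty$-bounded sets, and let $x_0\in M$. Then there is a path of finite $wG^p$-length along which $g(x_0)\to0$.*

*Proof.* Fix $g\in\mathcal M$ and a chart centred at $x_0$. Let $0\le\chi\le1$ be a cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put

$$\chi_i=\chi(2^i\,\cdot),\qquad f=\frac1K\sum_{i=1}^K\chi_i,\qquad g_t=e^{-tf}g\quad(0\le t\le1).$$

On the support of $d\chi_i$, the derivatives of $g_t$ of order $k$ are $O(2^{ik})$, uniformly in $K$. Hence $\|A_{g_t}^r\chi_i\|_2\lesssim2^{i(2r-m/2)}$ for integers $r\ge0$, and by interpolation for real $r\ge0$. Taking $r=m/2$ and $r=0$ gives
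$$|\langle A_{g_t}^{m/2}\chi_i,\chi_j\rangle|\lesssim2^{-m|i-j|/2}.$$
Thus $\|\dot g_t\|^2_{p,g_t}=m\|f\|^2_{p,g_t}\lesssim1/K$.

So any smooth metric can be multiplied by $e^{-1}$ at $x_0$ along an arbitrarily short path. Concatenate such paths with summable lengths. ∎

## 6. Proof of Theorem D

We first check that both weights are smooth on $\mathcal I^{\alpha+1}$ for some $\alpha<p$ and satisfy $N(g_f)^2\lesssim w(f)$. For $W(g_f)$ this is Lemma 2.

For the second weight, smoothness holds because $2p$ is an even integer and $H_f\in H^{\alpha-1}\subset L^{2p}$ for $\alpha$ close to $p$. For the inequality, we may assume by continuity that $f$ is smooth. Put $m'=m/(m-1)$. The Michael–Simon inequality [15] states that $\|\psi\|_{m'}\lesssim\int(|d\psi|+|H_f||\psi|)\operatorname{vol}_{g_f}$. With $\psi=u^2$, Hölder's inequality gives

$$\|u^2\|_{m'}\lesssim\mu_{g_f}(u)\|u\|_2^2+\|H_f\|_{2p}\,\|u^2\|_1^{1-m/2p}\,\|u^2\|_{m'}^{m/2p}.$$

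By Young's inequality, $\|u^2\|_{m'}\lesssim w(f)^{1/m}\mu_{g_f}(u)\|u\|_2^2$. Combining this with $\|u\|_2^{m+1}\le\|u\|_1\|u^2\|_{m'}^{m/2}$ and $n\ge m$ gives $N(g_f)^2\lesssim w(f)$.

By (F1), $\tilde G$ is smooth and strong on $\mathcal I^{p+1}$. Along a path we have $|\partial_tg_f|_{g_f}\le2|d\dot f|_{g_f}$. Lemma 2(b), applied to one-forms, shows that $d_\infty(g_f,\hat g)$ is bounded on $\tilde G$-balls.

On such a ball, $w$ is therefore bounded below and $\|df\|_\infty$ is bounded above. By (F2), $\|g_f\|_{H^p}\lesssim\|f\|_{H^{p+1}}$. Proposition 5 for one-forms now gives

$$\|h\|_{H^{p+1}}\lesssim(1+\|f\|_{H^{p+1}})\,\tilde G_f(h,h)^{1/2}.$$

Gronwall's inequality yields the analogue of (10): on every ball, $d_\infty(g_f,\hat g)\le C$ and $\|h\|^2_{H^{p+1}}\le C\tilde G_f(h,h)$. The first bound ensures that $C^1$ limits are immersions. Metric completeness follows as in Theorem B, and geodesic completeness follows from (F3) and Lemma 1.

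An energy-minimizing sequence has a subsequence that converges weakly in $H^1([0,1],H^{p+1})$ and strongly in $C([0,1],\mathcal I^{\alpha+1})$, for $\alpha<p$ close to $p$. The lower semicontinuity argument of Theorem B, applied to $\dot f_i$ and $A_{g_{f_i}}^{p/2}d\dot f_i$, shows that the limit is a minimizer. ∎

## 7. Proof of Theorem C

The connection in the Bochner Laplacian contributes to the second variation of the energy a positive term with two spatial derivatives. The kinetic term has only $2p$. This produces growth at rate $j^{1-p}$ at frequency $j$, and we show that the growth persists in the nonlinear equation.

Let $0<p<1$ and put $\ell=m-1$. Write points of $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ as $(x,y)\in S^1\times\mathbb T^\ell$.

### Step 1: symmetry reduction

The geodesic equation says that, for all $k$,
$$G^p_g(\ddot g,k)=\tfrac12(D_kG^p)(\dot g,\dot g)-(D_{\dot g}G^p)(\dot g,k).$$
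By (F1), the right side is a smooth function of $(g,\dot g)\in\mathcal M^m\times H^m$ with values in the dual of $H^m$. Also $A_g^{-p}\in L(H^{-m})$ is smooth in $g$. So the equation reads $\ddot g=S(g,\dot g)$, where $S:\mathcal M^m\times H^m\to H^{-m}$ is smooth and $\operatorname{Diff}(M)$-equivariant.

The metrics invariant under translations and signed permutations of the $y$ coordinates are

$$g=e^{2a(x)}dx^2+e^{2b(x)}|dy|^2 .$$

By equivariance, $S$ maps invariant data to invariant tensors. On this family, with $z=(a,b)$, the geodesic equation therefore takes the form

$$\ddot z=\mathsf F(z,\dot z),\qquad\mathsf F:H^m(S^1)^4\to H^{-m}(S^1)^2\ \text{ smooth}.\tag{11}$$

It is the Euler–Lagrange equation of the restricted energy, solved for $\ddot z$.

By equivariance under translations in $x$, equation (11) restricts to an ordinary differential equation on constant functions. Let $\bar z=(\bar a,\bar b)$ be its solution with $\bar z(0)=0$ and $\dot{\bar z}(0)=(1,0)$. This defines the geodesic $\bar g$. Choose $T_0>0$ such that $\vartheta:=\dot{\bar a}-\dot{\bar b}\ge\frac12$ on $[0,T_0]$.

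### Step 2: the reduced Lagrangian

Put $u=a+\ell b$, $\theta=e^adx$ and $\Theta=\theta\otimes\theta-g/m$. Then

$$\dot g=\tfrac2m\dot u\,g+2(\dot a-\dot b)\Theta,\qquad|\Theta|^2=\ell/m,\qquad\nabla\theta=e^{-a}b_x\,(g-\theta\otimes\theta).$$

Hence $\nabla_{\partial_x}\Theta=0$ and $|\nabla\Theta|^2=2\ell e^{-2a}b_x^2$.

The tensor $\Delta_g\Theta$ is invariant and trace-free, so it is a multiple of $\Theta$. Since $|\Theta|$ is constant, $\langle\Delta_g\Theta,\Theta\rangle=|\nabla\Theta|^2$ pointwise. Therefore
$$\Delta_g\Theta=U\Theta,\qquad U=2m\,e^{-2a}b_x^2 .$$

Let $D$ be the operator $A_g$ on functions of $x$. It is self-adjoint on $L^2(e^udx)$, whose inner product we now denote by $\langle\cdot,\cdot\rangle$. For functions $\phi,\psi$ of $x$ we have
$$A_g(\phi g+\psi\Theta)=(D\phi)\,g+((D+U)\psi)\,\Theta .$$
Using $\dot u^2+\ell(\dot a-\dot b)^2=m(\dot a^2+\ell\dot b^2)$, we find $G^p_g(\dot g,\dot g)=4(2\pi)^\ell(\mathsf L_0+\mathsf L_1+\mathsf L_2)$, where

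$$\begin{aligned}
\mathsf L_0&=\int(\dot a^2+\ell\dot b^2)\,e^udx,\\
\mathsf L_1&=\langle(D^p-1)\dot a,\dot a\rangle+\ell\langle(D^p-1)\dot b,\dot b\rangle,\\
\mathsf L_2&=\tfrac\ell m\big\langle\big((D+U)^p-D^p\big)(\dot a-\dot b),\ \dot a-\dot b\big\rangle .
\end{aligned}$$

### Step 3: linearization

Put $z=\bar z+\varepsilon(\xi,\eta)$ with $\xi,\eta$ smooth, and let $\bar D=1-e^{-2\bar a}\partial_x^2$. We compute the coefficient of $\varepsilon^2$ in the Lagrangian.

For every $z$, the operator $D^p-1$ is self-adjoint and annihilates constants. So $\dot{\bar a}$ and $\dot{\bar b}$ drop out of $\mathsf L_1$, and to order $\varepsilon^2$ we may replace $D$ by $\bar D$ and $u$ by $\bar u$ there.

For $\mathsf L_2$, note that $U\ge0$, that $\|U\|_\infty=O(\varepsilon^2)$, and that

$$(D+U)^p-D^p=\frac{\sin\pi p}{\pi}\int_0^\infty\tau^p(\tau+D+U)^{-1}U(\tau+D)^{-1}d\tau .$$

This operator has norm $O(\varepsilon^2)$ on $L^2$. Replacing $D+U$ by $D$ in the integral changes it by $O(\varepsilon^4)$. We also have $(\tau+D)^{-1}1=(\tau+1)^{-1}$ and $\int_0^\infty\tau^p(1+\tau)^{-2}d\tau=p\pi/\sin\pi p$. Hence

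$$\mathsf L_2=\tfrac\ell m\,p\,\vartheta^2\int Ue^udx+O(\varepsilon^3)=2\ell p\,\vartheta^2\varepsilon^2e^{\bar u}\int\eta(\bar D-1)\eta\,dx+O(\varepsilon^3).$$

The quadratic part of the Lagrangian is therefore

$$e^{\bar u}\int\Big(\dot\xi\bar D^p\dot\xi+\ell\,\dot\eta\bar D^p\dot\eta+2\ell p\,\vartheta^2\,\eta(\bar D-1)\eta+\mathsf r\Big)dx,$$

where the remaining term comes from $\mathsf L_0$ and contains no $x$-derivatives:

$$\mathsf r=2(\xi+\ell\eta)(\dot{\bar a}\dot\xi+\ell\dot{\bar b}\dot\eta)+\tfrac12(\dot{\bar a}^2+\ell\dot{\bar b}^2)(\xi+\ell\eta)^2 .$$

Define the positive Fourier multiplier
$$\Omega(t)=\sqrt{2p}\;\vartheta\,\bar D^{(1-p)/2}.$$
The multipliers $\bar D^{-p}$, $\bar D^{-p}\partial_t(\bar D^p)$, $\Omega^{-1}$ and $\dot\Omega\Omega^{-1}$ are bounded, uniformly on $[0,T_0]$. Put $Y=(\xi,\eta,\dot\xi,\dot\eta)$, and let $|\cdot|$ denote the $H^{-m}(S^1)$ norm, defined by Fourier series. The Euler–Lagrange equations of the quadratic part are the linearization of (11). They read

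$$\ddot\xi=R_1,\qquad\ddot\eta=\Omega^2\eta+R_2,\qquad|R_1|+|R_2|\le C|Y|.\tag{12}$$

### Step 4: the nonlinear equation

Now let $z=\bar z+(\xi,\eta)$ be a smooth solution of (11). The map $\mathsf F$ is smooth and the background trajectory is compact. So there is $\delta_0\in(0,1)$ such that, whenever $\|Y\|_{H^{3m}}\le\delta_0$, the Taylor remainder of $\mathsf F$ has $H^{-m}$ norm at most

$$C\|Y\|^2_{H^m}\le C\|Y\|_{H^{-m}}\|Y\|_{H^{3m}}\le C|Y| .$$

Thus (12) also holds for the nonlinear solution, as long as $\|Y\|_{H^{3m}}\le\delta_0$.

Choose
$$t_j=j^{-(1-p)/3},\qquad\varepsilon_j=e^{-1/t_j},\qquad h_j=2\,dx^2+2\varepsilon_j\cos(jx)\,|dy|^2 .$$
Then $h_j\to\dot{\bar g}(0)$ in $C^\infty$. A unique solution with data $(\bar g(0),h_j)$ inherits the symmetries of the data. So it solves (11), it is $2\pi/j$-periodic in $x$, and $Y(0)=(0,0,0,\varepsilon_j\cos jx)$.

Suppose that $\|Y\|_{H^{3m}}\le\delta_0$ on $[0,t_j]$. We derive a contradiction with a Chetaev-type function. Let $\Pi$ be the projection onto functions of mean zero, and put

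$$v_\pm=\dot\eta\pm\Omega\eta,\qquad Z^2=|v_+|^2+|v_-|^2+|\xi|^2+|\dot\xi|^2,\qquad Q=3|\Pi v_+|^2-Z^2 .$$

Then $|Y|\le CZ$, and (12) gives
$$|\dot v_\pm\mp\Omega v_\pm|+|\ddot\xi|\le CZ,$$
with $C$ independent of $j$.

The operator $\Omega$ is positive, and it is bounded on constants. On $2\pi/j$-periodic functions of mean zero, $\Omega\ge\omega_j:=c\,j^{1-p}$ for some $c>0$. Hence, for large $j$,

$$\dot Q\ge4\omega_j|\Pi v_+|^2-CZ^2\ge\omega_jQ+(\omega_j-C)Z^2\ge\omega_jQ .$$

Since $Q(0)=|\varepsilon_j\cos jx|^2\gtrsim\varepsilon_j^2j^{-2m}$, it follows that

$$Q(t_j)\gtrsim j^{-2m}\exp\big(c\,j^{2(1-p)/3}-2j^{(1-p)/3}\big).$$

The right side tends to infinity with $j$. But $Q\le3|v_+|^2\le C\|Y\|^2_{H^{3m}}\le C$, a contradiction for large $j$.

So $\sup_{[0,t_j]}\|Y\|_{H^{3m}}>\delta_0$ for all large $j$. Near the background trajectory, the change of variables $(g,\dot g)\mapsto(z,\dot z)$ is Lipschitz in $H^{3m}$. This proves Theorem C. ∎
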